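\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{lem}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\skp}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tW}{\tilde W}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\numberwithin{equation}{section}

\title[A short proof of weak-strong uniqueness]{A short proof of weak-strong uniqueness for an elastic plate interacting with the Navier--Stokes equations}
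\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the weak-strong uniqueness theorem and the stability estimate of Schwarzacher and Sroczinski for a viscous incompressible fluid covered by an elastic plate, in two and three dimensions and under their regularity assumptions. Both solutions are pulled back to a fixed cylinder, and the momentum equation is kept in conservation form. The error terms then yield to the inequalities of H\"older and Sobolev, and no regularity of the plate beyond its energy is used. The original uniqueness argument contains an implicit condition on the volume force. We make it explicit, extend it, and show by an example that it cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
This paper concerns a viscous incompressible fluid in a container whose lid is an {\em elastic plate}. The plate moves vertically, so the fluid domain is one of the unknowns. Schwarzacher and Sroczinski~\cite{SS} proved {\em weak-strong uniqueness} for this system, assuming additional regularity only for the velocity of one solution. Our purpose is to give a simpler proof of their theorem.

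Their argument rests on three technical ingredients: the analysis of a solenoidal mollifier on moving domains, special estimates for the convective term, and the theorem of Muha and Schwarzacher~\cite{MS} that the displacement of every weak solution lies in $L^2(H^{2+\theta})$ for $\theta<\frac12$. The proof below needs none of these results. It treats both dimensions and all admissible plate coefficients at once.

Weak solutions were constructed in \cite{CDEG,Gra,LR}, and strong solutions in two dimensions in \cite{GH,SSu,Liu}. Uniqueness for a beam was first studied in~\cite{GGP}; for rigid bodies see \cite{GS,MNR}. After~\cite{SS}, Trifunovi\'c~\cite{Tri} treated compressible fluids, again by means of additional regularity of the plate. Breit, Mensah, Schwarzacher and Su~\cite{BMSS} treated visco-elastic shells. They require the displacement of the weak solution to be uniformly Lipschitz, and they appeal to \cite{SS} to remove this requirement for plates.

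\subsection{Formulation of the problem}
Let $d\in\{2,3\}$ and let $\omega\subset\R^{d-1}$ be a bounded Lipschitz domain. For a positive function $h$ on $\omega$ put $\Omega_h=\{(x,y):x\in\omega,\ 0<y<h(x)\}$. The rigid walls are $B_c=(\omega\times\{0\})\cup(\partial\omega\times[0,1])$. After division by the density of the fluid, the system reads
\begin{align*}
\partial_tv+[\nabla v]v&=\mu\Delta v-\nabla p+f,\qquad \di v=0&&\text{in }\Omega_{\eta(t)},\\
\varrho\partial_t^2\eta+\alpha\Delta^2\eta-\beta\Delta\eta-\gamma\Delta\partial_t\eta&=g-e_d\cdot(2\mu\varepsilon v-p\I)|_{y=\eta}(-\nabla\eta,1)^T&&\text{in }\omega.
\end{align*}
Here $\mu,\varrho,\alpha>0$ and $\beta,\gamma\ge0$, and $\varepsilon v$ is the symmetric gradient. The plate is clamped at height $1$, and the pair $(v,\partial_t\eta)$ is coupled. By this we mean the following: $(w,\xi)$ is {\em coupled} if
\[
\di w=0\ \text{ in }\Omega_\eta,\qquad w=0\ \text{ on }B_c,\qquad w(x,\eta(x))=\xi(x)e_d\ \text{ on }\omega .
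\]
As usual, traces are taken after flattening the domain (see Section~\ref{ss:id}). We set
\[
\cK(\eta,\xi)=\int_\omega\alpha\Delta\eta\,\Delta\xi+\beta\nabla\eta\cdot\nabla\xi,\qquad
[\eta,\xi]=\varrho\int_\omega\partial_t\eta\,\partial_t\xi+\cK(\eta,\xi),
\]
\[
\skp{\cG}{\xi}=\int_\omega\gamma\nabla\partial_t\eta\cdot\nabla\xi-g\xi,\qquad
\cS(\xi)=\int_0^T\Big(\skp{\cG}{\xi}+\cK(\eta,\xi)-\varrho\int_\omega\partial_t\eta\,\partial_t\xi\Big)dt .
\]
The energy is $\cE=\frac12\int_{\Omega_\eta}|v|^2+\frac12[\eta,\eta]$.

\begin{Definition}\label{def}
Let $f\in L^2((0,T)\times\omega\times\R)$ and $g\in L^2((0,T)\times\omega)$. A {\em weak solution} is a pair $(v,\eta)$ with
\begin{gather*}
v\in L^\infty(0,T;L^2(\Omega_\eta))\cap L^2(0,T;H^1(\Omega_\eta)),\qquad \min\eta>0,\\
\eta-1\in L^\infty(0,T;H^2_0(\omega))\cap W^{1,\infty}(0,T;L^2(\omega)),\qquad\gamma\partial_t\eta\in L^2(0,T;H^1(\omega)),
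\end{gather*}
such that $(v,\partial_t\eta)$ is coupled and the following holds.
\begin{enumerate}
\item For all coupled pairs $(w,\xi)$ with compact support in $(0,T)$ such that $w\in L^\infty(H^1)$, $\partial_tw\in L^2(L^2)$ and $\xi\in L^\infty(H^2_0)\cap W^{1,\infty}(L^2)$,
\begin{equation}\label{weak}
\int_0^T\!\!\int_{\Omega_\eta}\big(-v\cdot\partial_tw-v\otimes v:\nabla w+\mu\nabla v:\nabla w-f\cdot w\big)+\cS(\xi)=0 .
\end{equation}
\item The initial values of $v$ (extended by zero), $\eta$ and $\partial_t\eta$ are attained weakly in $L^2$.
\item For almost every $t$,
\begin{equation}\label{energy}
\cE(t)+\int_0^t\Big(\int_{\Omega_\eta}\big(\mu|\nabla v|^2-f\cdot v\big)+\skp{\cG}{\partial_t\eta}\Big)\le\cE(0).
\end{equation}
\end{enumerate}
\end{Definition}

By interpolation, $\eta$ is continuous in time with values in $H^1(\omega)\cap C(\overline\omega)$. The energy inequality is stated in the sharp form in which \cite[Section~3.3]{SS} uses it. The viscous term agrees with the one in \cite{SS} by Korn's identity $2\int\varepsilon v:\varepsilon w=\int\nabla v:\nabla w$ for coupled pairs~\cite{CDEG}.\footnote{For $i\ne j$ one of $v^j,w^i$ is a horizontal component and so lies in $H^1_0(\Omega_\eta)$. Hence $\int\partial_iv^j\,\partial_jw^i=\int\partial_jv^j\,\partial_iw^i$ for all $i,j$, and the sum over $i,j$ vanishes.}

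\subsection{Main results}
Let $r>2$ and $s>3$ (without loss of generality finite) if $d=3$, and let $r=s=2$ if $d=2$. We call a weak solution {\em strong} if
\begin{equation}\label{strong}
v\in L^r(0,T;W^{1,s}(\Omega_\eta)),\qquad\partial_tv\in L^2(0,T;\tW^{-1,r}(\Omega_\eta)),
\end{equation}
where $\tW^{-1,r}$ is the dual of $\{\phi\in W^{1,r'}:\phi=0\text{ on }B_c\}$. As in \cite{SS}, $\partial_tv$ is tied to $v$ by Reynolds' formula. Thus the second condition provides $m_0\in L^2(0,T)$ such that
\begin{equation}\label{dt}
\Big|\int_0^T\!\!\int_{\Omega_\eta}v\cdot\partial_t\phi+\int_0^T\!\!\int_\omega|\partial_t\eta|^2\phi^d|_{y=\eta}\Big|\le\int_0^Tm_0\norm{\phi}_{W^{1,r'}(\Omega_\eta)}
\end{equation}
for all $\phi\in C_c^\infty((0,T)\times\omega\times(0,\infty))$.

Given two solutions $(v_i,\eta_i)$ with forces $(f_i,g_i)$, we put $\tilde v_2(t,x,y)=v_2(t,x,y\eta_2/\eta_1)$ and define $\tilde f_2$ in the same way. The first result is \cite[Theorem~1.2]{SS}.\footnote{Statements of \cite{SS} are quoted from the arXiv version.}

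\begin{Theorem}\label{the:1}
Let $(v_2,\eta_2)$ be a strong solution on $[0,T]$ and $(v_1,\eta_1)$ a weak solution on $[0,T_0]$, with the same initial values and with $g_1=g_2$. Let the volume forces agree in one of the following senses:
\begin{enumerate}
\item[(a)] $f_1=\tilde f_2$ in $\Omega_{\eta_1}$;
\item[(b)] $f_1=f_2=f$, and $f^*:=\esssup_y|f^d|$ belongs to $L^1(0,T;L^2(\omega))$.
\end{enumerate}
Then $(v_1,\eta_1)=(v_2,\eta_2)$ on $[0,\min\{T,T_0\}]$.
\end{Theorem}

\begin{rem}[On the assumptions]
The statement in \cite{SS} does not say in which sense the forces agree. Uniqueness is deduced there from the vanishing of the right-hand side of the stability estimate below, which is case (a). This covers all forces independent of $y$, such as gravity. For a common force that depends on $y$ the right-hand side need not vanish, and case (b) is an addition. For a common force that is merely in $L^2$ the conclusion is {\em false}; see Proposition~\ref{pro:ex}.

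For $d=3$, the proof uses the first condition in \eqref{strong} only through $v_2\in L^r(L^\infty)\cap L^2(W^{1,q})$ for some $q>2$.
\end{rem}

The second result is \cite[Theorem~1.5]{SS}. It holds for all square integrable forces.

\begin{Theorem}\label{the:2}
Let $(v_2,\eta_2)$ be a strong and $(v_1,\eta_1)$ a weak solution on $[0,T]$, and let
\[
Y=\norm{v_1-\tilde v_2}^2_{L^2(\Omega_{\eta_1})}+\norm{\partial_t(\eta_1-\eta_2)}^2_{L^2(\omega)}+\norm{\eta_1-\eta_2}^2_{H^2(\omega)}.
\]
Then
\[
\esssup_{(0,T)}Y+\int_0^T\norm{v_1-\tilde v_2}^2_{H^1(\Omega_{\eta_1})}\le CY(0)+C\int_0^T\Big(\norm{f_1-\tilde f_2}^2_{L^2(\Omega_{\eta_1})}+\norm{g_1-g_2}^2_{L^2(\omega)}\Big).
\]
The constant depends only on $\omega,T,r,s$, the coefficients, $\min\eta_i$, the norms of both solutions in Definition~\ref{def}, the norms \eqref{strong} of $v_2$, and $\norm{f_2}_{L^2}$.
\end{Theorem}

\subsection{Analytical strategy \& simplifications}
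We keep the relative energy of \cite{SS}. It compares $v_1$ with the Piola transform of $v_2$, an idea that goes back to~\cite{GGP}. What changes is the way this quantity is differentiated and estimated.

First, we write both equations on a fixed cylinder, as is done in \cite{Tri} for compressible fluids. There the volume fluxes satisfy constraints that do not depend on time, so they can be smoothed by ordinary convolution as in Serrin's argument~\cite{Ser}. Read on the moving domain, this convolution is the mollifier of \cite{SS}; on the cylinder its properties are immediate.

Second, we keep the time derivative and the convection together in one operator $\cD$, written in {\em conservation form}. This operator is skew, it produces no boundary terms, and its convective part puts no derivative on the Piola matrix. In \cite{SS} the convective term contains second derivatives of both displacements, and this is where \cite{MS} enters. Here it is estimated as for the Navier--Stokes equations in a fixed domain.

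Third, the geometric coefficients are functions of $x$ alone, up to a factor $y$. Sobolev's inequality on horizontal slices therefore controls all products with them (Lemma~\ref{lem:prod}).

\section{Notation \& preliminary results}

\subsection{Conventions}
Let $Q=\omega\times(0,1)$. Functions on $\omega$ are regarded as functions on $Q$. We write $\tW^{1,p}=\{\phi\in W^{1,p}(Q):\phi=0\text{ on }B_c\}$ and $\tW^{-1,p'}=(\tW^{1,p})^*$. The norms of $L^p(Q)$ and $\tW^{\pm1,p}$ are $\norm{\cdot}_p$ and $\norm{\cdot}_{\pm1,p}$, and $L^q(B)$ means $L^q(0,T;B)$. Vectors are split as $\Phi=(\Phi',\Phi^d)$. A subscript $\delta$ denotes convolution in time with an even mollifier. Constants hidden in $\lesssim$ have the dependence stated in Theorem~\ref{the:2}.

For $d=3$ the slope $\nabla\eta(t)$ lies in every $L^p$ with $p<\infty$, but it may be unbounded. Multiplying by it costs an arbitrarily small amount of integrability. To record this, $2^-$ and $\infty^-$ stand for {\em every} exponent in $(1,2)$ and $(1,\infty)$ respectively, and $2^+$ stands for {\em some} exponent above $2$. In an inequality, the exponents $2^-,\infty^-$ on the left and $2^+$ on the right may be prescribed, and the others are then chosen suitably. An example is $\norm{\phi\psi}_{2^\pm}\lesssim\norm{\phi}_{\infty^-}\norm{\psi}_{2^\pm}$. Such inequalities can be chained, and the finitely many exponents that we need depend only on $r$ and $s$. For $d=2$ there is no loss, and we put $2^\pm=2$ and $\infty^-=\infty$.

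The exponents for the convective term are
\[
(\sigma,a,c)=(r,\infty^-,2^+)\ \text{ if }d=3,\qquad(\sigma,a,c)=(4,4,4)\ \text{ if }d=2,\qquad\frac1\sigma+\frac1\tau=\frac12 .
\]
In both dimensions
\begin{equation}\label{holder}
\norm{\phi\psi}_{2^+}\lesssim\norm{\phi}_a\norm{\psi}_c,\qquad\text{and so}\qquad L^\sigma(L^a)\cdot L^\tau(L^c)\subset L^2(L^{2^+}).
\end{equation}

Besides the embedding and trace theorems on $\omega$ and $Q$, we use two textbook facts.
\begin{itemize}
\item[(L)] \cite[Lemma~7.3]{Rou} Let $B$ be a separable reflexive space, continuously and densely embedded in $L^2(Q)$. Then $L^2(B)\cap H^1(B^*)$ embeds continuously in $C([0,T];L^2)$, and its elements satisfy $\frac d{dt}\int_Q\phi\psi=\skp{\partial_t\phi}{\psi}+\skp{\partial_t\psi}{\phi}$. We take $B=\tW^{1,p}$ with $p\le2$ close to $2$.
\item[(B)] \cite[Section~III.3]{Gal} There is a linear operator $\mathcal B$ with $\di\mathcal B\phi=\phi$ that is bounded from $\{\phi\in L^p(Q):\int_Q\phi=0\}$ to $W^{1,p}_0(Q)^d$ for every $1<p<\infty$.
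\end{itemize}

\subsection{Identities \& Estimates}\label{ss:id}

\begin{lem}\label{lem:prod}
\begin{enumerate}
\item For $k\in L^2(\omega)$,
\[
\norm{k\phi}_{2^-}\lesssim\norm{k}_2\norm{\phi}_{1,2^-},\qquad\norm{k\phi}_2\lesssim\norm{k}_2\norm{\phi}_{1,2^+},\qquad\norm{k\phi}_{-1,2^+}\lesssim\norm{k}_2\norm{\phi}_{2^+}.
\]
\item Multiplication by $n\in H^1(\omega)$ is bounded on $L^{2^\pm}$, $L^a$, $L^c$, $\tW^{1,2^-}$ and $\tW^{-1,2^+}$, and from $\tW^{1,2^+}$ to $\tW^{1,2}$, with norm $\lesssim\norm{n}_{H^1}$. Multiplication by an element of $H^2(\omega)$ is bounded on $H^1(\omega)$ and on every $\tW^{1,p}$, $1<p<\infty$.
\item If $\Phi\in\tW^{1,2^-}$ has the trace $\xi e_d$ at $y=1$, then
\[
\norm{\Phi}_c+\norm{\xi}_c\lesssim(\norm{\Phi}_2+\norm{\xi}_2)^{2/\sigma}\norm{\Phi}_{1,2^-}^{2/\tau}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $W^{1,2^+}(\omega)\subset L^\infty(\omega)$, and $W^{1,p}(\omega)\subset L^{2p/(2-p)}(\omega)$ for $p<2$. Apply these embeddings and H\"older's inequality on each slice $\omega\times\{y\}$, and integrate in $y$. This gives the first two bounds. The third is dual to the first.

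(2) Use $H^1(\omega)\subset L^{\infty^-}(\omega)$, the formula $\nabla(n\phi)=n\nabla\phi+\phi\nabla n$, part (1) with $k=\nabla n$, and duality. If $n\in H^2(\omega)$, then $n\in L^\infty$ and $\nabla n\in L^{\infty^-}$, while $W^{1,p}\subset L^q$ for some $q>p$.

(3) For $d=3$, interpolate between $L^2$ and $L^3$ and use $\norm{\Phi}_3+\norm{\xi}_3\lesssim\norm{\Phi}_{1,9/5}$. For $d=2$, use Ladyzhenskaya's inequality for $\Phi$, and $\norm{\xi}_4^2\lesssim\norm{\xi}_{H^{1/4}}^2\lesssim\norm{\xi}_2\norm{\xi}_{H^{1/2}}$ for its trace.
\end{proof}

For a positive height $h$ let $\Psi_h(x,y)=(x,yh(x))$. This map takes $Q$ onto $\Omega_h$ and has Jacobian $h$. Its Piola matrix $P_h=h(\nabla\Psi_h)^{-1}$ is given by
\[
P_h=\begin{pmatrix}h\I&0\\-y\nabla h^T&1\end{pmatrix},\qquad
P_h^{-1}=\begin{pmatrix}h^{-1}\I&0\\yh^{-1}\nabla h^T&1\end{pmatrix}.
\]
Both matrices fix $e_d$, so they preserve our boundary conditions. For $\Phi=w\circ\Psi_h$ the chain rule gives
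\begin{equation}\label{chain}
\begin{gathered}
(\nabla w)\circ\Psi_h=h^{-1}\nabla\Phi\,P_h=:\nabla_h\Phi,\qquad h\,(\di w)\circ\Psi_h=\di(P_h\Phi),\\
h\,(\partial_tw)\circ\Psi_h=h\partial_t\Phi-y\partial_th\,\partial_y\Phi .
\end{gathered}
\end{equation}
These formulas extend by local mollification to the case that $w$ and $h$ have square integrable first derivatives. If $h\in H^2(\omega)$ and $\Phi=0$ on $B_c$, then Poincar\'e's inequality and Lemma~\ref{lem:prod} give
\begin{equation}\label{grad}
\norm{\Phi}_{1,2^-}\lesssim\norm{\nabla_h\Phi}_2\lesssim\norm{\nabla\Phi}_2+\norm{\partial_y\Phi}_{2^+}.
\end{equation}

For the rest of this section $(v,\eta)$ is a weak solution. Put
\[
V=v\circ\Psi_\eta,\qquad b=P_\eta V-y\partial_t\eta\,e_d .
\]
The flux $P_\eta V\in L^2(\tW^{1,2^-})$ is solenoidal and has the trace $\partial_t\eta\,e_d$ at $y=1$. The field $b$ is the flux relative to the moving coordinates. By Lemma~\ref{lem:prod},
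\begin{equation}\label{b}
V,\ \partial_t\eta,\ b\in L^\tau(L^c).
\end{equation}
For smooth $\varphi$, Gauss' theorem gives $\int_Qb\cdot\nabla\varphi=\int_Q\partial_t\eta\,\varphi$, because the two boundary terms at $y=1$ cancel. By the embedding and trace theorems, $b(t)\in L^{7/2}$ for almost every $t$, and a product of two elements of $\tW^{1,2^-}$ lies in $W^{1,7/5}$. Hence, by density,
\begin{equation}\label{gauss}
\int_Qb\cdot\nabla(\Phi\cdot\Theta)=\int_Q\partial_t\eta\ \Phi\cdot\Theta\qquad\text{for all }\Phi,\Theta\in\tW^{1,2^-}.
\end{equation}

\subsection{The distributional time derivatives}
We use a space of heights and a space of regular vector fields:
\begin{align*}
\cH&=\{h\in L^\infty(H^2(\omega)):\ \partial_th\in L^\infty(L^2)\cap L^\tau(L^c)\},\\
\cX&=\{\Phi\in L^2(\tW^{1,2})\cap L^\sigma(L^a):\ \nabla\Phi',\partial_y\Phi\in L^2(L^{2^+}),\ \partial_t\Phi\in L^2(\tW^{-1,2^+})\}.
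\end{align*}
The space $\cH$ is an algebra. It contains $\eta$ by \eqref{b}, and it contains $1/h$ whenever $h\in\cH$ and $\min h>0$.

\begin{lem}\label{lem:time}
Let $h\in\cH$ and $\Phi\in\cX$. Then, for almost every $t$,
\begin{multline}\label{leibniz}
\norm{\partial_t(h\Phi)}_{-1,2^+}+\norm{\partial_t(\nabla h\cdot\Phi')}_{-1,2^+}\\
\lesssim\norm{h}_{H^2}\norm{\partial_t\Phi}_{-1,2^+}+\norm{\partial_th}_2\norm{\nabla\Phi'}_{2^+}+\norm{\partial_th}_c\norm{\Phi}_a .
\end{multline}
Multiplication by $h$, by $P_h$ and, if $\min h>0$, by $P_h^{-1}$ is bounded on $\cX$. The bounds depend on $h$ only through its norm in $\cH$ and $\min h$.
\end{lem}

\begin{proof}
We have $\partial_t(h\Phi)=h\partial_t\Phi+\partial_th\,\Phi$ and, for smooth $\psi$ vanishing near $B_c$,
\[
\skp{\partial_t(\nabla h\cdot\Phi')}{\psi}=\skp{\partial_t\Phi'}{\psi\nabla h}-\int_Q\partial_th\,\big(\psi\di_x\Phi'+\Phi'\cdot\nabla_x\psi\big).
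\]
Indeed, for $h_\delta$ in place of $h$ this is the product rule followed by an integration by parts in $x$. One may then let $\delta\to0$ in the sense of distributions in time. Now \eqref{leibniz} follows from Lemma~\ref{lem:prod} and \eqref{holder}, and its right-hand side is in $L^2(0,T)$. The other norms in $\cX$ are controlled by Lemma~\ref{lem:prod}(2), since in $P_h^{\pm1}\Phi$ the factor $\nabla h$ meets only $\Phi'$ and does not depend on $y$.
\end{proof}

We define the transport operator $\cD$ and the viscous and outer forces $\cA$ by
\begin{align*}
\skp{\cD\Phi}{\Theta}&=\skp{\partial_t(\eta\Phi)}{\Theta}-\int_Q\Phi\otimes b:\nabla\Theta,\\
\skp{\cA}{\Theta}&=\int_Q\eta\,\big(\mu\nabla_\eta V:\nabla_\eta\Theta-(f\circ\Psi_\eta)\cdot\Theta\big).
\end{align*}
By Lemma~\ref{lem:time}, \eqref{holder} and \eqref{b}, the operator $\cD:\cX\to L^2(\tW^{-1,2^+})$ is bounded. By (L) we have $\cX\subset C([0,T];L^2)$, and (L) together with \eqref{gauss} yields
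\begin{equation}\label{skew}
\frac d{dt}\int_Q\eta\,\Phi\cdot\Theta=\skp{\cD\Phi}{\Theta}+\skp{\cD\Theta}{\Phi}\qquad\text{for all }\Phi,\Theta\in\cX .
\end{equation}

\subsection{Test functions}
We call $(F,\xi)$ a {\em flux pair} if $\xi\in C_c^\infty(0,T;H^2_0(\omega))$ and if $F\in L^2(\tW^{1,2^-})$ has compact support in time, is solenoidal, and has the trace $\xi e_d$ at $y=1$. This notion does not depend on the solution.

\begin{lem}\label{lem:test}
Let $(F,\xi)$ be a flux pair with $F,\partial_tF\in\cX$, and let $\Phi=P_\eta^{-1}F$. Then
\begin{equation}\label{weakQ}
\int_0^T\big(\skp{\cA}{\Phi}-\skp{\cD\Phi}{V}\big)+\cS(\xi)=0 .
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $(w,\xi)$ is admissible in \eqref{weak} and that $\Theta=w\circ\Psi_\eta\in\cX$. By \eqref{chain} and \eqref{gauss},
\[
\int_{\Omega_\eta}v\cdot\partial_tw+v\otimes v:\nabla w=\int_QV\cdot\big(\eta\partial_t\Theta+[\nabla\Theta]b\big)=\skp{\cD\Theta}{V}.
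\]
So \eqref{weakQ} holds for $\Theta$. The field $\Phi$ need not be of this kind, because $\partial_t\Phi$ contains $\partial_t\nabla\eta$. We therefore replace $\eta$ by a slightly lower height that is smooth in time, and fill the gap with the vertical extension of~\cite{CDEG}.

Extend $F$ by $\xi e_d$ for $y>1$; it remains solenoidal. Extend $\eta$ constantly in time outside $[0,T]$, and put
\[
h=\eta_\delta-\max|\eta_\delta-\eta|\le\eta,\qquad\lambda=\eta/h,\qquad w=(P_h^{-1}F)\circ\Psi_h^{-1}.
\]
Then $w$ is solenoidal, vanishes on $B_c$, and equals $\xi e_d$ for $y\ge h$. Thus $(w,\xi)$ is coupled. Since $h$ is smooth in time with values in $H^2(\omega)$ and $F,\partial_tF\in\cX$, Lemma~\ref{lem:prod}(2), \eqref{chain} and \eqref{grad} give $w\in L^\infty(H^1)$ and $\partial_tw\in L^2(L^2)$. So $(w,\xi)$ is admissible. Multiplying out the matrices, we find
\[
\Theta^\delta:=w\circ\Psi_\eta=P_\eta^{-1}P_\lambda\,(F\circ\Psi_\lambda).
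\]

As $\delta\to0$, the function $\lambda$ stays bounded in $\cH$ and tends to $1$ uniformly, hence also in $L^2(H^1)$. Therefore $\Theta^\delta\to\Phi$ in $L^1((0,T)\times Q)$. For $\partial\in\{\partial_t,\partial_{x_j}\}$ we have
\[
\partial(F\circ\Psi_\lambda)=(\partial F)\circ\Psi_\lambda+y\,\partial\lambda\,(\partial_yF)\circ\Psi_\lambda,\qquad\partial_y(F\circ\Psi_\lambda)=\lambda\,(\partial_yF)\circ\Psi_\lambda .
\]
Since $\partial_yF\in L^2(L^{2^+})$, Lemma~\ref{lem:prod} shows that $F\circ\Psi_\lambda$ is bounded in $\cX$. By Lemma~\ref{lem:time}, so is $\Theta^\delta$. Hence $\Theta^\delta\rightharpoonup\Phi$ weakly in the reflexive spaces that define $\cX$. The integral in \eqref{weakQ} is a bounded linear functional on $\cX$, so the identity passes to the limit.
\end{proof}

\section{Proof of the main results}

\subsection{The set-up}
Let $(v_1,\eta_1)$ be a weak and $(v_2,\eta_2)$ a strong solution on a common interval $[0,T]$. The objects attached to them are denoted by $\Psi_i$, $P_i$, $\nabla_i$, $V_i$, $b_i$, $\cD_i$, $\cA_i$, $\cG_i$, $\cS_i$ and $\cE_i$. Put
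\[
\eta=\eta_1-\eta_2,\qquad\hat V=P_1^{-1}P_2V_2,\qquad W=V_1-\hat V,\qquad Z=\hat V-V_2 .
\]
The trace of $W$ at $y=1$ is $\partial_t\eta\,e_d$. The relative energy and dissipation are
\[
E^2=\frac12\int_Q\eta_1|W|^2+\frac12[\eta,\eta],\qquad D^2=\int_Q\eta_1|\nabla_1W|^2 .
\]
Thus $E$ is comparable to $\norm{W}_2+\norm{\partial_t\eta}_2+\norm{\eta}_{H^2}$. The difference of the geometries is measured by
\[
k=\frac\eta{\eta_2},\qquad N=P_2^{-1}P_1-\I=\begin{pmatrix}k\I&0\\-y\eta_2\nabla k^T&0\end{pmatrix}.
\]
One checks that $P_1^{-1}P_2=\I-\frac{\eta_2}{\eta_1}N$. Consequently
\begin{equation}\label{alg}
\begin{gathered}
Z=-\frac{\eta_2}{\eta_1}NV_2,\qquad b_1-b_2=P_1W-y\partial_t\eta\,e_d,\\
\eta_1\hat V-\eta_2V_2=\big(k\,\eta_2V_2^d+\nabla k\cdot y\eta_2^2V_2'\big)e_d .
\end{gathered}
\end{equation}

\subsection{A-priori estimates}

\begin{lem}\label{lem:strong}
We have $V_2\in\cX\cap L^2(\tW^{1,2^+})$, $\hat V\in\cX$ and $\cL:=\cD_2V_2+\cA_2\in L^2(\tW^{-1,2^+})$. Every flux pair $(F,\xi)$ satisfies
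\begin{equation}\label{strongQ}
\int_0^T\skp{\cL}{P_2^{-1}F}+\cS_2(\xi)=0 .
\end{equation}
\end{lem}

\begin{proof}
If $d=3$, then \eqref{chain} gives $V_2\in L^r(W^{1,q})\subset L^r(L^\infty)$ for $3<q<s$. If $d=2$, then $V_2\in L^2(W^{1,2})\cap L^4(L^4)$ by \eqref{grad} and \eqref{b}.

To find the time derivative, let $\Phi\in C_c^\infty((0,T)\times\omega\times(0,\infty))$. The function $\phi=\Phi\circ\Psi_2^{-1}$ is continuous, compactly supported and of class $H^1$ in space-time. By mollification it may be used in \eqref{dt}. With \eqref{chain} and an integration by parts in $y$, which cancels the boundary term, we obtain
\[
\Big|\int_0^T\!\!\int_Q\eta_2V_2\cdot\partial_t\Phi+\partial_t\eta_2\,\partial_y(yV_2)\cdot\Phi\Big|\lesssim\int_0^Tm_0\norm{\Phi}_{1,2^-}.
\]
Such $\Phi$ are dense in $L^2(\tW^{1,2^-})$, and $\partial_t\eta_2\,\partial_y(yV_2)\in L^2(\tW^{-1,2^+})$ by Lemma~\ref{lem:prod}(1). Hence $\eta_2V_2\in\cX$. Lemma~\ref{lem:time} now gives $V_2,\hat V\in\cX$. The claim on $\cL$ follows because $\nabla V_2\in L^2(L^{2^+})$.

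If $F,\partial_tF\in\cX$, then \eqref{strongQ} follows from \eqref{weakQ} and \eqref{skew}. For a general flux pair, fix an exponent $p$ of type $2^-$ for which the integral in \eqref{strongQ} is continuous in $F\in L^2(\tW^{1,p})$. Choose $H_j\in C_c^\infty((0,T)\times Q)$ with $H_j\to F-y\xi e_d$ in $L^2(W^{1,p}_0)$. Since $\int_\omega\xi=\int_Q\di F=0$, we can define
\[
F_j=H_j+y\xi e_d-\mathcal B(\di H_j+\xi)\in C_c^\infty(0,T;\tW^{1,4}).
\]
Then $(F_j,\xi)$ is a flux pair with $F_j,\partial_tF_j\in\cX$, and $F_j\to F$ in $L^2(\tW^{1,p})$.
\end{proof}

\begin{lem}\label{lem:rel}
For almost every $t$,
\begin{equation}\label{rel}
E^2\Big|_0^t\le\int_0^t\skp{\cL}{NW}+\skp{\cD_2V_2-\cD_1\hat V}{W}+\skp{\cA_2-\cA_1}{W}+\skp{\cG_2-\cG_1}{\partial_t\eta}.
\end{equation}
\end{lem}

\begin{proof}
Expand
\[
E^2=\cE_1+\frac12[\eta_2,\eta_2]+\frac12\int_Q\eta_1|\hat V|^2-X,\qquad X=\int_Q\eta_1V_1\cdot\hat V+[\eta_1,\eta_2].
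\]
The two energy inequalities and \eqref{skew} give
\begin{equation}\label{three}
\begin{aligned}
\cE_1\Big|_0^t&\le-\int_0^t\big(\skp{\cA_1}{V_1}+\skp{\cG_1}{\partial_t\eta_1}\big),\\
\frac12[\eta_2,\eta_2]\Big|_0^t&\le-\int_0^t\big(\skp{\cL}{V_2}+\skp{\cG_2}{\partial_t\eta_2}\big),\\
\frac12\int_Q\eta_1|\hat V|^2\,\Big|_0^t&=\int_0^t\skp{\cD_1\hat V}{\hat V}.
\end{aligned}
\end{equation}

To compute $X$, let $\chi\in C_c^\infty(0,T)$ and let $\delta$ be small. Apply \eqref{weakQ} for the first solution to the flux pair $\big(\chi(P_2V_2)_\delta,\chi\partial_t\eta_{2,\delta}\big)$. Apply \eqref{strongQ} to the flux pair $\big((\chi P_1V_1)_\delta,(\chi\partial_t\eta_1)_\delta\big)$, and add the results. Convolution is symmetric and commutes with $\partial_t$, so the highest derivatives in the plate terms cancel:
\begin{multline*}
\cS_1(\chi\partial_t\eta_{2,\delta})+\cS_2\big((\chi\partial_t\eta_1)_\delta\big)\\
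=\int_0^T-\chi'\,[\eta_1,\eta_{2,\delta}]+\skp{\cG_1}{\chi\partial_t\eta_{2,\delta}}+\skp{\cG_2}{(\chi\partial_t\eta_1)_\delta}.
\end{multline*}
As $\delta\to0$, we have $\chi(P_2V_2)_\delta\to\chi P_2V_2$ in $\cX$ and $(\chi P_1V_1)_\delta\to\chi P_1V_1$ in $L^2(\tW^{1,2^-})$. Since $\cD_1(\chi\hat V)=\chi\cD_1\hat V+\chi'\eta_1\hat V$, the limit states that
\begin{equation}\label{cross}
\frac{dX}{dt}=\skp{\cD_1\hat V}{V_1}-\skp{\cA_1}{\hat V}-\skp{\cL}{P_2^{-1}P_1V_1}-\skp{\cG_1}{\partial_t\eta_2}-\skp{\cG_2}{\partial_t\eta_1}
\end{equation}
in the sense of distributions. The right-hand side lies in $L^1(0,T)$.

It remains to identify the initial value. Let $t\to0$ outside a null set. Then $V_1(t)$ converges weakly in $L^2$, and $(\eta_i(t),\partial_t\eta_i(t))$ converges weakly in $H^2\times L^2$, to the respective initial values. For $i=2$ the convergence is strong, by the second line of \eqref{three}. Moreover $V_2$, $\hat V$ and $P_1^{-1}P_2$ all lie in $C([0,T];L^2)$, so $\hat V(t)\to(P_1^{-1}P_2V_2)(0)$ in $L^2$. Hence $X(t)\to X(0)$.

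Now integrate \eqref{cross} over $(0,t)$, subtract it from the sum of the three lines of \eqref{three}, and use $P_2^{-1}P_1V_1-V_2=W+NW$.
\end{proof}

\subsection{The stability estimate (Proof of Theorem~\ref{the:2})}
Below, $m$ denotes a function with $\norm{m}_{L^2(0,T)}\lesssim1$ that may change from line to line. Examples are $\norm{V_2}_{1,2^+}$, $\norm{\cL}_{-1,2^+}$ and, by \eqref{b}, $\norm{V_2}_a(\norm{b_2}_c+\norm{\partial_t\eta_2}_c)$. Put
\[
\Lambda=\norm{V_2}_a\,E^{2/\sigma}D^{2/\tau}.
\]
By \eqref{grad} and Lemma~\ref{lem:prod}(3),
\begin{equation}\label{W}
\norm{W}_{1,2^-}\lesssim D,\qquad\norm{V_2}_a\big(\norm{W}_c+\norm{\partial_t\eta}_c\big)\lesssim\Lambda .
\end{equation}
Since $H^2(\omega)$ is an algebra of bounded functions,
\begin{equation}\label{k}
\norm{k}_{H^2}+\norm{\partial_tk}_2\lesssim E,\qquad\norm{\partial_tk}_c\lesssim\norm{\partial_t\eta}_c+E\norm{\partial_t\eta_2}_c .
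\end{equation}
Each entry of $N$ and of $\frac{\eta_2}{\eta_1}N$ has the form $n(x)$ or $y\,n(x)$ with $\norm{n}_{H^1}\lesssim\norm{\eta}_{H^2}\lesssim\min\{1,E\}$. So Lemma~\ref{lem:prod}(2) and \eqref{grad} give
\begin{equation}\label{Z}
\begin{gathered}
\norm{NW}_{1,2^-}\lesssim ED,\qquad\norm{\nabla_1Z}_2\lesssim mE,\\
\norm{Z}_a\lesssim E\norm{V_2}_a,\qquad\norm{\hat V}_a\lesssim\norm{V_2}_a .
\end{gathered}
\end{equation}

Let $M_i=P_iP_i^T/\eta_i$, so that $\eta_i\nabla_i\Phi:\nabla_i\Theta=\nabla\Phi\,M_i:\nabla\Theta$ and $\norm{M_1-M_2}_{\infty^-}\lesssim E$. Since $V_1=V_2+Z+W$, the integrand in \eqref{rel} equals
\[
-\mu D^2-\gamma\norm{\nabla\partial_t\eta}_2^2+R_1+R_2+R_3+R_4+\cF,
\]
where
\begin{align*}
R_1&=\skp{\cL}{NW},\\
R_2&=-\skp{\partial_t(\eta_1\hat V-\eta_2V_2)}{W},\\
R_3&=\int_Q\big(\hat V\otimes(b_1-b_2)+Z\otimes b_2\big):\nabla W,\\
R_4&=\mu\int_Q\nabla V_2\,(M_2-M_1):\nabla W-\eta_1\nabla_1Z:\nabla_1W,\\
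\cF&=\int_Q(\eta_1f_1\circ\Psi_1-\eta_2f_2\circ\Psi_2)\cdot W+\int_\omega(g_1-g_2)\partial_t\eta .
\end{align*}

By \eqref{W}, \eqref{Z} and H\"older's inequality,
\[
|R_1|+|R_4|\lesssim mED .
\]
For $R_2$ we use the last identity in \eqref{alg}. We apply \eqref{leibniz} with $h=k$ to the fields $\eta_2V_2$ and $y\eta_2^2V_2$, which belong to $\cX$. With \eqref{k} and \eqref{W} this gives
\[
|R_2|\lesssim\big(mE+\norm{\partial_tk}_c\norm{V_2}_a\big)D\lesssim(mE+\Lambda)D .
\]
By \eqref{holder}, \eqref{alg}, \eqref{Z} and \eqref{W},
\[
|R_3|\lesssim\norm{V_2}_a\big(\norm{W}_c+\norm{\partial_t\eta}_c+E\norm{b_2}_c\big)D\lesssim(mE+\Lambda)D .
\]
Now $\Lambda D=(\norm{V_2}_a^\sigma E^2)^{1/\sigma}(D^2)^{1-1/\sigma}$. So Young's inequality turns \eqref{rel} into
\begin{equation}\label{final}
E(t)^2+\frac\mu2\int_0^tD^2\le E(0)^2+C\int_0^t\big(m^2+\norm{V_2}_a^\sigma\big)E^2+\int_0^t\cF .
\end{equation}
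Here $m^2+\norm{V_2}_a^\sigma\in L^1(0,T)$, and $E\in L^\infty(0,T)$ because $\hat V\in C([0,T];L^2)$. Moreover
\[
|\cF|\lesssim\big(\norm{f_1-\tilde f_2}_{L^2(\Omega_{\eta_1})}+\norm{g_1-g_2}_2\big)E+mE^2 .
\]
Gronwall's lemma gives the estimate of Theorem~\ref{the:2} for $W$ in place of $(v_1-\tilde v_2)\circ\Psi_1=W+Z$.

It remains to bound $Z$. By \eqref{Z}, $\int_0^T\norm{\nabla_1Z}_2^2\lesssim\esssup E^2$. For time-independent $n\in H^1(\omega)$, Lemma~\ref{lem:prod}(2) and (L) applied to $nV_2$ give $\max_t\norm{nV_2(t)}_2\lesssim\norm{n}_{H^1}$. By \eqref{alg} this implies $\norm{Z(t)}_2\lesssim\norm{\eta(t)}_{H^2}$ for every $t$, including $t=0$. Hence $E^2$ and $Y$ are comparable, and Theorem~\ref{the:2} follows.\qed

\begin{proof}[Proof of Theorem~\ref{the:1}]
Case (a) is contained in Theorem~\ref{the:2}. In case (b) we have $\eta_1f\circ\Psi_1-\eta_2f\circ\Psi_2=\partial_yH$, where
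\[
H(x,y)=\int_{y\eta_2}^{y\eta_1}f(x,y')\,dy'=y\eta\int_0^1f\big(x,y(\eta_2+\theta\eta)\big)\,d\theta .
\]
Thus $\norm{H}_2\lesssim\norm{\eta}_\infty\norm{f}_{L^2(\omega\times\R)}$ and $|H^d(\cdot,1)|\le\norm{\eta}_\infty f^*$. Since $\norm{\partial_yW}_2\lesssim D$, an integration by parts gives
\[
\cF=\int_\omega H^d(\cdot,1)\,\partial_t\eta-\int_QH\cdot\partial_yW\lesssim\norm{f^*}_2E^2+mED .
\]
As $E(0)=0$, inequality \eqref{final}, Young's inequality and Gronwall's lemma give $E=0$. So $\eta_1=\eta_2$ and $V_1=\hat V=V_2$.
\end{proof}

\appendix
\section{A condition on the volume force is necessary}

This appendix is not used in the proofs above. A force $f=\nabla G$ acts on the plate as the load $G(t,x,\eta(t,x))$. If $f$ is merely square integrable, this load need not be Lipschitz in $\eta$, and uniqueness fails as it does for $\ddot x=|x|^{1/2}$.

Assume $0\in\omega$. Fix a smooth $\psi\ge0$ with integral $1$ and support in the unit ball of $\R^{d-1}$. For small $t>0$ put
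\[
\psi_t(x)=t^{-6(d-1)}\psi(x/t^6),\qquad g(t,x)=t^{15}\psi_t(x).
\]
Let $(v,\eta)$ be a weak solution with the forces $(0,g)$ that starts from the state of rest $v=0$, $\eta=1$, $\partial_t\eta=0$. We take its existence on a short interval from the existence theory for square integrable forces; see \cite{Gra} for $d=3$ and $\beta=\gamma=0$.

\begin{prop}\label{pro:ex}
There are $T_0>0$ and $f\in L^\infty(0,T_0;L^2(\omega\times\R))$ such that $(v,\eta)$ and the state of rest are two different weak solutions on $[0,T_0]$ with the forces $(f,0)$.
\end{prop}

\begin{proof}
Throughout, $t$ is small, so that $\frac12<\eta<2$. Put
\[
\zeta=\eta-1,\qquad q(t)=\int_\omega\psi_t\zeta,\qquad I(t)=15\int_0^t\theta^{14}q(\theta)\,d\theta,\qquad J(t)=\cE(t)+\mu\int_0^t\!\!\int_{\Omega_\eta}|\nabla v|^2 .
\]
We first show that the plate rises where it is pushed.

Since $H^2(\omega)\subset C^{1/2}(\overline\omega)$, the oscillation of $\zeta$ on $\{|x|\le t^6\}$ is $\lesssim t^3\norm{\zeta}_{H^2}$. Also $\int\partial_t\psi_t=0$ and $\norm{\partial_t\psi_t}_1\lesssim1/t$. So \eqref{energy} and an integration by parts in time give
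\[
J(t)\le\int_0^t\!\!\int_\omega g\,\partial_t\zeta\le t^{15}q(t)-I(t)+C\int_0^t\theta^{17}\norm{\zeta(\theta)}_{H^2}\,d\theta .
\]
As $|q|\lesssim\norm{\zeta}_{H^2}\lesssim J^{1/2}$, taking suprema yields $\norm{\zeta(t)}_{H^2}\lesssim t^{15}$. Therefore $t^{15}q-I\ge J-Ct^{33}$. In particular $(t^{-15}I)'=15t^{-16}(t^{15}q-I)\ge-Ct^{17}$. Since $t^{-15}I\to0$ as $t\to0$, we get $I\ge-Ct^{33}$, and hence
\begin{equation}\label{q}
t^{15}q(t)\ge J(t)-Ct^{33}.
\end{equation}

To bound $J$ from below, choose $\varphi\in C_c^\infty(\omega)^{d-1}$ such that $\xi=\di\varphi$ equals $1$ near $0$. Choose a smooth $\vartheta(y)$ that vanishes near $0$ and equals $1$ for $y\ge\frac12$. Test \eqref{weak} with $w=(-\vartheta'\varphi,\vartheta\xi)$ and $\xi$, multiplied by cut-off functions that approximate the indicator of $(0,t)$. In the plate terms move all spatial derivatives onto $\xi$. Using $\norm{v}_{L^2}+\norm{\partial_t\zeta}_2\lesssim\norm{\nabla v}_{L^2}$ and $\zeta(0)=0$, we find
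\[
\frac{t^{16}}{16}=\int_0^t\!\!\int_\omega g\,\xi\lesssim J(t)^{1/2}+J(t).
\]
Thus $J\gtrsim t^{32}$, and \eqref{q} gives $q\gtrsim t^{17}$. The oscillation of $\zeta$ on $\{|x|\le t^6\}$ is $O(t^{18})$. Hence there is $T_0>0$ such that $\zeta\ge t^{18}$ on the support of $g(t)$ for $t\le T_0$.

Now put
\[
G(t,x,y)=g(t,x)\min\{1,t^{-18}(y-1)_+\},\qquad f=\mathbf 1_{\{y<2\}}\nabla G .
\]
Then $\norm{f(t)}_{L^2}^2\le t^{-18}\norm{g}_2^2+\norm{\nabla g}_2^2\lesssim1$ and $G(t,x,\eta(t,x))=g(t,x)$. By Gauss' theorem, $\int_{\Omega_\eta}f\cdot w=\int_\omega g\xi$ for every coupled pair $(w,\xi)$, including $(v,\partial_t\eta)$. So $(v,\eta)$ satisfies \eqref{weak} and \eqref{energy} with the forces $(f,0)$. The state of rest does so too, because $f=0$ for $y<1$, and it is a strong solution. The two differ because $q>0$.
\end{proof}

\end{document}
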